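\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{\bf Heisenberg-type symmetries of arbitrary order and superintegrable systems with spin separable in Cartesian coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heisenberg-type symmetries are characterized, at every order, for quantum systems separable in Cartesian coordinates with matrix potentials of any size. The potentials are proved to continue meromorphically outside an explicit finite set, and each of the six Painlev\'e equations occurs at order at most three. We then give a necessary and sufficient condition for superintegrability, with no restriction on the form of the extra integral. With spin, the Painlev\'e conjecture is false under ordinary polynomial independence of the integrals, and true when independence holds in every channel.
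\end{abstract}

\section{Introduction}

Let us take a quantum particle in the plane, with internal degrees of freedom (`spin'), whose Hamiltonian is
\begin{equation}\label{H}
\mathcal H=\mathcal H_x+\mathcal H_y,\qquad
\mathcal H_x=(P_x^2+V_x(x))\otimes1,\qquad
\mathcal H_y=1\otimes(P_y^2+V_y(y)).
\end{equation}
Here $P_x=-i\hbar\partial_x$, $P_y=-i\hbar\partial_y$, and $V_x,V_y$ are Hermitian matrices of sizes $r$ and $\tilde r$. Both summands commute with $\mathcal H$. We look for a third integral $X$, a matrix differential operator of any order.

One way to obtain it is to set $X=\mathcal B_x-\mathcal B_y$, with one-dimensional operators such that
\begin{equation}\label{heis}
[\mathcal H_x,\mathcal B_x]=[\mathcal H_y,\mathcal B_y]=i\hbar .
\end{equation}
G\"ung\"or, Kuru, Negro and Nieto \cite{GKNN} studied these Heisenberg-type integrals for $r=\tilde r=1$. They derived the quantum potential equations up to order seven and found Painlev\'e~I and higher analogues of it. Our first aim is to treat (\ref{heis}) for all orders and all matrix sizes.

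Our second aim is to remove the ansatz on $X$. Consider the operators
\begin{equation}\label{rel}
\mathcal F=\sum_j X^j\,c_j(\mathcal H_x,\mathcal H_y),
\end{equation}
where the polynomials $c_j$ are not all zero. The system will be called \emph{superintegrable} if it has an integral $X$ for which no $\mathcal F$ vanishes. It will be called \emph{strongly superintegrable} if $X$ can be chosen so that $\mathcal FE\neq0$ for every $\mathcal F$ and every differential operator $E\ne0$ commuting with $\mathcal H_x$ and $\mathcal H_y$. The second notion excludes integrals that act on only a part of the internal states.

The main results are the following.
\begin{itemize}
\item[(i)] A smooth matrix potential with a Heisenberg operator has only poles in the complex plane, apart from at most $r(r+1)/2$ fixed points (Theorem~\ref{T1}). Unlike in the scalar case, branching at these points does occur.
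\item[(ii)] Both kinds of superintegrability are characterized by conditions on the one-dimensional components. Strong superintegrability forces the Painlev\'e property (Theorem~\ref{T2}).
\item[(iii)] Already for spin $1/2$, an irreducible superintegrable potential can contain an arbitrary function (Section~\ref{counter}).
\end{itemize}

Scalar systems with higher order integrals are treated in \cite{Gravel,MSW1,AW,MSW2,ELW,MP}, and the Painlev\'e conjecture is stated in \cite{MSW1,MW}. For superintegrability with spin see \cite{WY,Nik}. The comparison with these works, and the origin of the tools we use, are left to the Conclusions.

\section{Heisenberg-type higher order symmetries: the matrix problem}

It suffices to treat one coordinate. With $u=-V_x/\hbar^2$ and $B=i\hbar\mathcal B_x$, condition (\ref{heis}) reads
\begin{equation}\label{string}
[L,B]=1,\qquad L=\partial^2+u(x),\qquad \partial=d/dx .
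\end{equation}
We first display some Hermitian solutions of low order $n$. Recall that $r=1$, $n=3$ gives Painlev\'e~I \cite{GKNN}.

\subsection{Particular cases}\label{cases}

For $B=F_2L+F_1\partial+F_0$ with constant $F_2$, equation (\ref{string}) is equivalent to
\begin{equation}\label{low}
\begin{gathered}
2F_1'+[u,F_2]=0,\qquad 2F_0'+F_1''+[u,F_1]=0,\\
F_0''+[u,F_0]-F_1u'-2F_1'u=1 .
\end{gathered}
\end{equation}

\begin{itemize}
\item Case $n=1$, $r=2$

Take $F_2=0$, a real function $w$, and
\[
F_1=\begin{pmatrix}3&0\\0&1\end{pmatrix},\quad
F_0=\begin{pmatrix}0&w\\-w&0\end{pmatrix},\quad
u=\begin{pmatrix}-(x+w^2)/3&w'\\w'&w^2-x\end{pmatrix}.
\]
Then (\ref{low}) reduces to $3w''=xw-2w^3$, a rescaled homogeneous Painlev\'e~II equation. Since $(3w'^2+w^4-xw^2)'=-w^2$, Gronwall's inequality shows that all real solutions are smooth on $\mathbb R$.

\item Case $n=2$, $r=2$

Take $F_2=\diag(i,-i)$, a complex $w$, a real $a$, $s=|w|^2$, and
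\[
F_1=\begin{pmatrix}0&w\\\bar w&0\end{pmatrix},\quad
F_0=\frac12\begin{pmatrix}is&-w'\\-\bar w'&-is\end{pmatrix},\quad
u=\begin{pmatrix}a&-iw'\\i\bar w'&a\end{pmatrix}.
\]
Now (\ref{low}) becomes $\operatorname{Im}(w''\bar w)=-1$ and $w'''+(2s+4a)w'+2a'w=0$. Let a dot denote $d/d\tau$, with $\tau=x^2/2$. We satisfy the first equation by $\operatorname{Im}(\dot w\bar w)=-1$, which fixes the phase of $w$ by a quadrature. Then $\ddot w=gw$ with $4gs^2=2s\ddot s-\dot s^2-4$, and the second equation splits into $a=-(\tau g+s)/2$ and $\dot s=2g+\tau\dot g$. The last condition says that $\tau\ddot s-\dot s-4\tau gs+s^2$ is a constant $c$, that is,
\[
\ddot s=\frac{\dot s^2}{s}-\frac{\dot s}{\tau}+\frac{s^2-c}{\tau}+\frac4s .
\]
This is Painlev\'e~III, of type $D_7$. In contrast to the scalar case, the even leading term of $B$ cannot be removed by subtracting a polynomial in $L$.

\item Case $n=1$, $r=3$

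Here and in the next case we use constant real diagonal matrices $J,K$ and functions $Y=Y^\dagger$, $Z=-Z^\dagger$, with $J^2=1$ and $JZ=-ZJ$. The operators $B_0=J\partial+Z$ and $M=iK\partial+Y$ satisfy $[M,B_0]=1$ if and only if
\begin{equation}\label{first}
i[K,Z]+[Y,J]=0,\qquad iKZ'-JY'+[Y,Z]=1 .
\end{equation}
Conjugating $B_0^2+M$ and $B_0$ by $e^{iKx/2}$ then solves (\ref{string}), with
\[
u=e^{iKx/2}\,(JZ'+Z^2+Y+K^2/4)\,e^{-iKx/2}.
\]

Choose $J=\diag(1,1,-1)$ and $K=\diag(2,-2,0)$. Let $Y$ have diagonal $(-x,-x,x)$, and put $Y_{12}=q_0$, $Y_{13}=q_1$, $Y_{23}=q_2$, $Z_{13}=-iq_1$, $Z_{23}=iq_2$. Equations (\ref{first}) become
\[
q_0'=2iq_1\bar q_2,\qquad q_1'=-2ixq_1-iq_0q_2,\qquad q_2'=2ixq_2+i\bar q_0q_1 .
\]
The quantities $c_j=2|q_j|^2-|q_0|^2$, $j=1,2$, are constant. The function $\sigma=x|q_0|^2+\operatorname{Re}(\bar q_0q_1\bar q_2)$ has $\sigma'=|q_0|^2$ and $\sigma''=-4\operatorname{Im}(\bar q_0q_1\bar q_2)$. Hence
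\[
\sigma''^2+16(x\sigma'-\sigma)^2=4\sigma'(\sigma'+c_1)(\sigma'+c_2),
\]
which is the $\sigma$-form of Painlev\'e~IV \cite{JM} up to scaling.

\item Case $n=1$, $r=4,5$

Split $\C^r$ into a two-dimensional block, labelled $0$, and lines labelled $1,\dots,N$. Let $K$ project on the block $0$, and let $J$ be $-1$ on the line $1$ and $+1$ elsewhere. Put $t=2x$. Up to adjoints, the nonzero blocks of $Y$ and $Z$ are, for $a\ge2$,
\begin{gather*}
Y_{00}=D-x,\quad Y_{11}=x,\quad Y_{aa}=t_a-x,\quad Y_{01}=q_1,\quad Y_{0a}=q_a,\\
Z_{01}=-2iq_1,\qquad Z_{1a}=-2i\,q_1^\dagger q_a/(t-t_a),
\end{gather*}
where $D=D^\dagger$ and $t_a\in\mathbb R$ are constant. With $A_1=-iq_1q_1^\dagger$ and $A_a=iq_aq_a^\dagger$, equations (\ref{first}) become
\[
\frac{dq_a}{dt}=\frac{A_1q_a}{t-t_a},\qquad
\frac{dq_1}{dt}=\Big(i(D-t)+\sum_{a\ge2}\frac{A_a}{t-t_a}\Big)q_1 .
\]
Thus $A_1,\dots,A_N$ obey the Schlesinger equations of the $2\times2$ system with matrix $iD+A_1/(z-t)+\sum_{a\ge2}A_a/(z-t_a)$. By \cite{JM}, these reduce to Painlev\'e~V for $N=2$ and nonscalar $D$, and to Painlev\'e~VI for $N=3$, $D=0$, $t_2\neq t_3$.

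The same formulas hold with a one-dimensional block $0$. For $N=2$, $t_2=0$ they give a constant $\gamma=|q_1|^2$ and
\begin{equation}\label{branch}
u_{02}={\rm const}\cdot e^{ix/2}\,x^{-i\gamma}\,(1-2\gamma/x).
\end{equation}
So a Heisenberg potential with spin can have a branch point.
\end{itemize}

\subsection{General case}

Put $\lambda=k^2$, $\F=\C((k^{-1}))$ and $\F_q=\C((k^{-1/q}))$. A \emph{formal wave} is $e^{kx}$ times a Laurent series in $k^{-1}$ whose coefficients are matrix functions of $x$. The equation $L\psi=\lambda\psi$ has a formal solution
\begin{equation}\label{psi}
\psi=e^{kx}\sum_{j\ge0}\xi_j(x)k^{-j},\qquad \xi_0=1,\qquad 2\xi_{j+1}'=-\xi_j''-u\xi_j ,
\end{equation}
so that $u=-2\xi_1'$. Any formal wave solving this equation has a constant leading coefficient. By successive subtraction, it equals $\psi$ times an $x$-independent matrix over $\F$.

Suppose, more generally than in (\ref{string}), that $[L,B]=f(L)$ for a polynomial $f\ne0$. Since $(L-\lambda)\partial_\lambda\psi=\psi$, the wave $B\psi-f(\lambda)\partial_\lambda\psi$ is annihilated by $L-\lambda$. Therefore
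\begin{equation}\label{symbol}
\frac{2k}{f(k^2)}\,B\psi=\partial_k\psi+\psi\,c(k)
\end{equation}
for a matrix $c(k)$ over $\F$.

\medskip\noindent{\it (a) Closed formulas}

Let $\Xi=\sum\xi_a\partial^{-a}$, so that $L=\Xi\partial^2\Xi^{-1}$, and write $\Xi^{-1}=\sum\partial^{-b}\eta_b$. A subscript $+$ denotes the part with nonnegative powers of $\partial$ or $k$.

\begin{proposition}\label{P1}
The solutions $B$ of (\ref{string}) of order at most $n$ are the operators $(\Xi\,C(\partial)\,\Xi^{-1})_+$, where $C(k)=\sum_{j=-1}^nC_jk^j$ has constant matrix coefficients and
\begin{equation}\label{hier}
\sum_{j=-1}^n\ \sum_{a+b=j+1}\xi_a\,C_j\,\eta_b=-\frac x2 .
\end{equation}
\end{proposition}

\begin{proof}
The left side of (\ref{hier}) is the coefficient $\varrho$ of $\partial^{-1}$ in $\Xi C\Xi^{-1}$. This operator commutes with $L$, so $[L,(\Xi C\Xi^{-1})_+]=-2\varrho'$, and (\ref{hier}) is sufficient. Conversely, (\ref{symbol}) with $f=1$ means $B=\Xi(x+c(\partial))(2\partial)^{-1}\Xi^{-1}$. With $2kC=c_+$ this is $\Xi C\Xi^{-1}+\frac x2\partial^{-1}+O(\partial^{-2})$. Both assertions follow because $B$ is a differential operator.
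\end{proof}

For scalar $C_j$, equation (\ref{hier}) is the matrix Painlev\'e~I hierarchy. The examples above need nonscalar $C_j$.

\medskip\noindent{\it (b) The fixed singularities}

By the Hukuhara--Turrittin theorem \cite[Ch.~3]{vdPS1}, there are $q$ and an invertible matrix $T$ over $\F_q$ such that
\begin{equation}\label{HT}
T^{-1}cT-T^{-1}\partial_kT=\diag(p_a(k))+O(k^{-1/q}),\qquad p_a\in\C[k^{1/q}].
\end{equation}
We extend $k\mapsto-k$ to $\F_q$ by $k^{1/q}\mapsto e^{i\pi/q}k^{1/q}$, and define
\begin{equation}\label{Sigma}
\Sigma=\{x\in\C:\ 2x+p_a(k)+p_b(-k)\equiv0\ \text{ for some }a,b\}.
\end{equation}
Its points have the form $-(p_a(0)+p_b(0))/2$, so there are at most $r(r+1)/2$ of them.

\begin{theorem}\label{T1}
Let $u$ be a smooth complex $r\times r$ potential on an interval $I$. Suppose $[L,B]=f(L)$, where $B$ is a differential operator with smooth coefficients and $f\neq0$ is a polynomial. Then $u$ is real-analytic on $I\setminus\Sigma$, and each of its germs there continues meromorphically along every path in $\C\setminus\Sigma$.
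\end{theorem}

The proof occupies Section~\ref{sing}. We add two remarks for $f=1$.

First, in the Hermitian case $\Sigma$ is determined by the constants in (\ref{hier}), independently of the initial conditions. Indeed, we may assume $B^\dagger=-B$. The operator $\Xi^\dagger\Xi$ commutes with $\partial^2$, so it has constant coefficients and can be normalized to $1$. The formula for $B$ in the last proof then shows that $c_+=2kC$ is Hermitian for imaginary $k$. By Rellich's theorem, $c_+$ is diagonalized by a matrix that is holomorphic and invertible at $k=\infty$. Thus the $p_a$ are the polynomial parts of the eigenvalues of $2kC(k)$, for all solutions of (\ref{hier}) with this $C$.

Second, the coefficients of $k^{n+1}$ in the $p_a$ are the eigenvalues of $2C_n$. If $n$ is odd and no two of them (equal or not) add up to zero, then $\Sigma=\emptyset$ and $u$ is meromorphic in $\C$. This covers all the potentials of \cite{GKNN}. By (\ref{branch}), $\Sigma$ cannot be omitted in general.

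\section{Heisenberg-type higher order symmetries: the singularities of the potentials}\label{sing}

We bound the coefficients of the Weyl series $m=\psi'\psi^{-1}$ at one point, and recover $u$ from $m$ through a linear integral equation. Define $G(x,k)$ by
\begin{equation}\label{G}
\begin{pmatrix}\psi(x,k)&\psi(x,-k)\\ \psi'(x,k)&\psi'(x,-k)\end{pmatrix}=G(x,k)\diag(e^{kx},e^{-kx}).
\end{equation}
It is invertible, since $\det G=(-2k)^r(1+O(k^{-1}))$. A differential operator acts on the Cauchy data at $x$ of the solutions of $L\psi=\lambda\psi$ through a matrix polynomial in $\lambda$. Hence (\ref{symbol}) gives
\begin{equation}\label{D}
\mathcal AG=\partial_kG+G\diag\big(x+c(k),\,-x-c(-k)\big),
\end{equation}
with $\mathcal A$ rational in $k$.

In Section~\ref{super} we will also meet ladder operators. For $\omega\in\C$ put $k_\omega=\sqrt{k^2+\omega}=k+h$, where $h=\omega/(2k)+O(k^{-3})$. A relation $A\psi(k)=\psi(k_\omega)\ell(k)$, with $\omega\neq0$ and $\ell$ invertible over $\F$, gives
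\begin{equation}\label{La}
\mathcal AG(k)=G(k_\omega)\diag\big(e^{hx}\ell(k),\,e^{-hx}\ell(-k)\big).
\end{equation}
The formal classification of difference systems \cite[Ch.~6]{vdPS2} provides, in place of (\ref{HT}),
\begin{equation}\label{BT}
T(k_\omega)^{-1}\ell(k)T(k)=\diag(\ell_a(k))\,(1+O(k^{-2})),
\end{equation}
where the $\ell_a$ are nonzero Laurent polynomials in $k^{1/q}$.

\subsection{Growth of the formal solutions}

The degree of $z=\sum z_\nu k^{-\nu}\in\F_q$ is the largest power of $k$ present. For $0<\rho\le\infty$, let $\mathcal G_\rho$ consist of the $z$ such that $\sum_{\nu>0}|z_\nu|R^\nu/\Gamma(\nu+1)<\infty$ for all $R<\rho$. Given $R<\rho$ and $\Lambda>0$, set, on series of degree at most zero,
\[
\|z\|=\sum_{\nu\ge0}|z_\nu|w_\nu,\qquad w_0=1,\qquad w_\nu=\frac1{\Gamma(\nu)}\int_0^Rt^{\nu-1}e^{-\Lambda t}dt .
\]
The beta integral gives $w_{\nu+\nu'}\le w_\nu w_{\nu'}$, and clearly $\nu w_{\nu+1}\le Rw_\nu$. So this is a Banach algebra norm, and
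\begin{equation}\label{der}
\|\partial_kz\|\le R\|z\| .
\end{equation}
Moreover $e^{-\Lambda R}\le w_\nu\Gamma(\nu+1)R^{-\nu}\le1$. By dominated convergence, the norm of any element of $\mathcal G_\rho$ of negative degree tends to zero as $\Lambda\to\infty$. The geometric series then shows that $\mathcal G_\rho$ is a field. It contains all convergent series.

\begin{lemma}\label{L1}
Let $x\in\C$, and let $G\in GL_{2s}(\F)$ satisfy (\ref{D}) or (\ref{La}) with rational $\mathcal A$. There is a set $\Sigma$ of at most $s^2$ points, depending only on $c$ or on $(\ell,\omega)$, with the following property. If $d=\operatorname{dist}(x,\Sigma)>0$, the $\F_q$-span of the first $s$ columns of $G$ has a basis with entries in $\mathcal G_{2d}$. For (\ref{D}), $\Sigma$ is the set (\ref{Sigma}).
\end{lemma}

\begin{proof}
Write $G\diag(T(k),T(-k))=G_0(1+\eta)$, where $G_0$ is a finite truncation of the left side and the degree of $\eta$ is as negative as we wish. The first $s$ columns of $1+\eta$ span the same space as $\binom1z$, with $z$ of negative degree. It suffices to prove that $z$ has entries in $\mathcal G_{2d}$.

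Call a map on matrices of negative degree \emph{small} if it has values of negative degree, lowers the degree of differences, and has norm and Lipschitz constant on the unit ball tending to zero as $\Lambda\to\infty$. We will bring the equation for $z$ to the form
\begin{equation}\label{fix}
(1+\kappa_{ba}\partial_k)z_{ba}=\mathcal N_{ba}(z),
\end{equation}
where $\mathcal N$ is small and each $\kappa_{ba}$ is either $0$ or $1/(2(x-x_{ab}))$, with $x_{ab}\in\Sigma$.

In case (\ref{D}),
\[
G_0^{-1}(\mathcal AG_0-\partial_kG_0)=\diag\big(x+p_a(k),\,-x-p_b(-k)\big)+\varepsilon ,
\]
where $\varepsilon$ is convergent and of negative degree. In terms of its four blocks, put $n(z)=\varepsilon_{21}+\varepsilon_{22}z-z\varepsilon_{11}-z\varepsilon_{12}z$. Invariance of the span of $\binom1z$ gives
\[
(\partial_k+\Delta_{ba})z_{ba}=n(z)_{ba},\qquad \Delta_{ba}=2x+p_a(k)+p_b(-k).
\]
Divide by the leading term of $\Delta_{ba}$. If its degree is positive, we get (\ref{fix}) with $\kappa_{ba}=0$, the derivative term being small by (\ref{der}). Otherwise $\Delta_{ba}=2(x-x_{ab})$, and we get the second alternative.

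In case (\ref{La}),
\[
G_0(k_\omega)^{-1}\mathcal AG_0(k)=\diag\big(e^{hx}\ell_a(k),\,e^{-hx}\ell_b(-k)\big)(1+\varepsilon),
\]
with convergent $\varepsilon=O(k^{-2})$. Put $\gamma_{ba}=e^{2hx}\ell_a(k)/\ell_b(-k)$ and $\Delta_{ba}=k(\gamma_{ba}-1)$. Invariance now gives
\[
\Delta_{ba}z_{ba}+\gamma_{ba}\,k\big(z_{ba}(k_\omega)-z_{ba}(k)\big)=\big(k\,n(z)(1+\varepsilon_{11}+\varepsilon_{12}z)^{-1}\big)_{ba}.
\]
The right side is small. By Taylor's formula and (\ref{der}), $k(z(k_\omega)-z(k))$ is $\frac\omega2\partial_kz$ plus a small map. If $\Delta_{ba}$ has positive degree, this degree exceeds that of $\gamma_{ba}$, and division by the leading term gives $\kappa_{ba}=0$. Otherwise $\gamma_{ba}=1+\omega(x-x_{ab})/k+o(k^{-1})$ with $x_{ab}$ independent of $x$, and we get the second alternative. These points $x_{ab}$ form $\Sigma$.

For $R<2d$ we have $\|\kappa_{ba}\partial_k\|\le R/(2d)<1$. So $1+\kappa_{ba}\partial_k$ has an inverse that preserves degrees and is bounded independently of $\Lambda$. For large $\Lambda$, the contraction principle gives a solution of (\ref{fix}) in the unit ball. As $\mathcal N$ lowers the degree of differences, it is the only formal solution of negative degree, hence it is $z$. This holds for every $R<2d$.
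\end{proof}

\subsection{Reconstruction of the potential}

\begin{lemma}\label{L2}
Let $u$ be smooth or holomorphic near $x_0$, and let $m=\psi'(x_0,k)\psi(x_0,k)^{-1}$ have entries in $\mathcal G_{2d}$. Then the Taylor series of all the $\xi_j$ at $x_0$ converge. Their sums extend meromorphically to $|x-x_0|<d$, with poles in a common discrete set.
\end{lemma}

\begin{proof}
Take $x_0=0$ and work with matrices over $\F[[x]]$. Write $m=k+\mu$, with $\mu=\sum_{j\ge0}m_jk^{-j-1}$. By hypothesis, $\hat\mu(t)=\sum m_j(-t)^j/j!$ is holomorphic in $|t|<2d$.

Let $\varphi_0,\varphi_1$ solve $L\varphi=\lambda\varphi$ with Cauchy data $(1,0)$ and $(0,1)$. Their Taylor coefficients are polynomials in $k^2$, and $\psi\,\psi(0,k)^{-1}=\varphi_0+\varphi_1m$. With $\Theta(k)=e^{-kx}(\varphi_0+k\varphi_1)$ this reads
\begin{equation}\label{split}
e^{-kx}\psi\,\psi(0,k)^{-1}=\Theta(k)+\frac{\Theta(k)-e^{-2kx}\Theta(-k)}{2k}\,\mu .
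\end{equation}
The left side is $1+O(k^{-1})$, so
\begin{equation}\label{Theta}
\Theta(k)+\Big[\frac{\Theta(k)-e^{-2kx}\Theta(-k)}{2k}\,\mu\Big]_+=1 .
\end{equation}
This equation has only one solution over $\C[k][[x]]$, because at the lowest order in $x$ the bracket lowers the degree in $k$.

We look for it in the form $\Theta=1+\int_0^{2x}\theta(y)e^{-ky}dy$. An integration by parts shows that the fraction in (\ref{Theta}) equals $\int_0^{2x}\beta(t)e^{-kt}dt$, where
\begin{equation}\label{beta}
\beta(t)=\frac12+\frac12\int_0^t\big(\theta(y)-\theta(2x-y)\big)dy .
\end{equation}
Expansion of the exponential gives
\begin{equation}\label{exp}
e^{-kt}\mu=-\int_0^t\hat\mu(t-y)e^{-ky}dy+\sum_{j\ge0}(-1)^j\hat\mu^{(j)}(t)\,k^{-j-1}.
\end{equation}
Hence (\ref{Theta}) holds provided that
\begin{equation}\label{theta}
\theta(y)=\int_y^{2x}\beta(t)\,\hat\mu(t-y)\,dt .
\end{equation}

Rescale $y$ and $t$ by $2x$. Then (\ref{beta}) and (\ref{theta}) become an equation $\theta=\theta_0(x)+\mathcal K(x)\theta$ for a continuous matrix function on $[0,1]$. The operator $\mathcal K(x)$ is compact, $\mathcal K(0)=0$, and $\theta_0,\mathcal K$ are holomorphic in $|x|<d$. By the analytic Fredholm theorem \cite{St}, the solution is meromorphic in this disc and holomorphic at $0$.

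The Taylor series of the resulting $\Theta$ has coefficients polynomial in $k$ and solves (\ref{Theta}), so it is the original $\Theta$. By (\ref{exp}), the coefficient of $k^{-j-1}$ in (\ref{split}) is the Taylor series of the meromorphic function $(-1)^j\int_0^{2x}\beta\,\hat\mu^{(j)}dt$. Multiplication by $\psi(0,k)$ gives the $\xi_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}\label{proof1}

Let $x_0\in I\setminus\Sigma$ and $d=\operatorname{dist}(x_0,\Sigma)$. Lemma~\ref{L1}, with $s=r$, gives a basis $\binom{Y_1}{Y_2}=G_0\binom1z$ of the span of the first $r$ columns of $G$. Then $m=Y_2Y_1^{-1}$ has entries in $\mathcal G_{2d}$, and Lemma~\ref{L2} applies.

The bounds are uniform for $x_0$ in a compact subset of $I\setminus\Sigma$. Indeed, $T$ and the order of truncation are fixed, and $\mathcal A,G_0$ involve finitely many continuous functions of $x_0$. The series to be inverted are $\det G_0$, $\det Y_1$ and the $\Delta_{ba}$. Their leading terms do not depend on $x_0$, except for the constant $\Delta_{ba}$, which stay away from zero. Thus $\hat\mu$ is uniformly bounded on a fixed disc, and $\|\mathcal K\|\le1/2$ on a disc of fixed radius. Cauchy's estimates give $|u^{(j)}(x_0)|\le C\,j!\,\delta^{-j}$ with uniform $C,\delta$. Therefore $u$ is analytic on $I\setminus\Sigma$, and it extends meromorphically to $|x-x_0|<d$ together with the $\xi_j$.

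The coefficients of $B$ are recovered from (\ref{symbol}) by a triangular system, as differential polynomials in $x$ and the $\xi_j$. So they extend too, and (\ref{symbol}) persists with the same $c(k)$, hence with the same $\Sigma$. We can now restart from any regular point of the disc. A path in $\C\setminus\Sigma$ stays at a positive distance from $\Sigma$, so finitely many steps cover it.\hfill$\square$

\section{Superintegrable Hamiltonians and their symmetries}\label{super}

From now on the potentials are Hermitian, and all coefficients are real-analytic on intervals containing $0$. Objects attached to the variable $y$ carry a tilde.

Adding two Heisenberg Hamiltonians gives a strongly superintegrable system, with $X=B\otimes1-1\otimes\tilde B$. Indeed, let $\mathcal FE=0$ with $\mathcal F$ of degree $N$ in $X$. Applying $(\ad L)^N$ gives $c_N(\mathcal H_x,\mathcal H_y)E=0$. The first factor has a nonzero scalar principal symbol, so $E=0$. We now determine all the other possibilities.

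\subsection{Channels}

Let $\Phi(x,\lambda)=(\varphi_0,\varphi_1)$, as in Lemma~\ref{L2}, and put
\begin{equation}\label{Pi}
\Pi(k)=G(0,k)\diag(1,0)\,G(0,k)^{-1}.
\end{equation}
Then $\Pi(-k)=1-\Pi(k)$. Since $\Phi\,G(0,k)=(\psi(k),\psi(-k))$ over $\F[[x]]$, the product $\Phi\Pi$ is a formal wave.

Two elementary facts will be used. First, the columns of the matrices $(\partial_\lambda^j\Phi)(\lambda+\omega)$ are linearly independent, and for fixed $\omega$ they span the generalized eigenfunctions of $L$ with eigenvalue $\lambda+\omega$. Second, a differential operator can be written as $\sum(f_l+g_l\partial)L^l$, so it vanishes if it annihilates $\Phi$ for all $\lambda$. The same holds in two variables for $\Phi\otimes\tilde\Phi$.

Call a subspace $S\subset\C(\lambda)^{2r}$ \emph{invariant} if $\Pi$ preserves $S\otimes\F$. A minimal nonzero invariant subspace is a \emph{channel}. Its dimension is even, say $2s$, because $k\mapsto-k$ exchanges its images under $\Pi$ and $1-\Pi$.

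\begin{lemma}\label{L3}
The space $\C(\lambda)^{2r}$ is a direct sum of channels.
\end{lemma}

\begin{proof}
Let $*$ denote Hermitian conjugation of the coefficients together with $k\mapsto-k$, and let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. As $u$ is Hermitian, the Wronskians $\phi_1^*\phi_2'-\phi_1^{*\prime}\phi_2$ of solutions are independent of $x$. Those containing a factor $e^{\pm2kx}$ must vanish, so
\[
G^*\Omega G=\diag\big(2k+O(1),\,-2k+O(1)\big).
\]
The image and kernel of $\Pi$ are thus orthogonal for the form $y_1^*\Omega y_2$. Looking at leading coefficients, neither contains a nonzero isotropic vector. The form is defined over $\C(\lambda)$ and is therefore nondegenerate on every invariant subspace. The orthogonal complement of such a subspace is an invariant complement.
\end{proof}

Fix such a decomposition, and a polynomial basis in each channel $S$. Let $\Pi_S$ be the matrix of $\Pi$ in this basis, and $\Phi_S$ the product of $\Phi$ with the basis. We say that
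\begin{itemize}
\item $S$ is of \emph{Heisenberg type} if $\partial_\lambda\Pi_S=[\mathsf R,\Pi_S]$ for a matrix $\mathsf R$ over $\C(\lambda)$;
\item $\omega\in\C$ is a \emph{period} of $S$ if $\Pi_S(k_\omega)\mathsf R=\mathsf R\,\Pi_S(k)$ for an invertible matrix $\mathsf R$ over $\C(\lambda)$.
\end{itemize}
Both notions are unchanged by rational conjugation of $\Pi_S$, and the periods form an additive group. We now translate them into operators.

Consider a matrix
\begin{equation}\label{chi}
\chi=\sum_{j=0}^N(\partial_\lambda^j\Phi)(\lambda+\omega)\,\mathsf A_j(\lambda),
\end{equation}
with rational $2r\times2r$ matrices $\mathsf A_j$. It is the sum $\chi_+(k)+\chi_+(-k)$, where $\chi_+=\sum_j(\partial_\lambda^j(\Phi\Pi))(k_\omega)\mathsf A_j$ is a formal wave. A splitting into formal waves in $k$ and in $-k$ is unique. Indeed, if scalar Laurent series satisfy $\alpha e^{2kx}=\beta$, then $2k\alpha\beta=\alpha\beta'-\alpha'\beta$, and comparison of degrees gives $\alpha=\beta=0$.

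\begin{lemma}\label{L4}
There are a differential operator $A$ and a polynomial $f(\lambda)\ne0$ with $A\Phi=f\chi$ if and only if $\chi_+=\chi\Pi$. Every $A$ annihilated by a power of $\ad L-\omega$ has $A\Phi$ of the form (\ref{chi}).
\end{lemma}

\begin{proof}
If $A\Phi=f\chi$, then $\chi\Pi$ and $\chi(1-\Pi)$ are formal waves in $k$ and $-k$. Uniqueness gives $\chi_+=\chi\Pi$.

Conversely, assume this equality. Then $\chi\,G(0,k)$ consists of a formal wave in $k$ and one in $-k$. By (\ref{G}), the exponentials cancel in $\chi\binom{\Phi}{\Phi'}^{-1}$, which is therefore a Laurent series in $k^{-1}$ with analytic coefficients. Let $f$ clear the denominators of the $\mathsf A_j$. After multiplication by $f$, all Taylor coefficients in $x$ of this series are polynomials in $\lambda$. By analyticity it is a polynomial $\sum(f_l,g_l)\lambda^l$, and we take $A=\sum(f_l+g_l\partial)L^l$.

Finally, $(L-\lambda-\omega)^jA\Phi=((\ad L-\omega)^jA)\Phi$. If this vanishes for large $j$, then $A\Phi$ has the form (\ref{chi}). Its Cauchy data at $0$ are $j!\,\mathsf A_j$, so the $\mathsf A_j$ are polynomial.
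\end{proof}

The condition $\chi_+=\chi\Pi$ can be checked in the basis $(\Phi_S)$, where $\Pi$ is block diagonal. We obtain an operator $E_S$ for every channel, $B_S$ for every channel of Heisenberg type, and $A_{S,\omega}$ for every period. They annihilate $\Phi_{S'}$ for $S'\ne S$, and
\begin{equation}\label{ops}
\begin{gathered}
E_S\Phi_S=f\Phi_S,\qquad B_S\Phi_S=f\,(\partial_\lambda\Phi_S+\Phi_S\mathsf R),\\
A_{S,\omega}\Phi_S=f\,\Phi_S(\lambda+\omega)\mathsf R ,
\end{gathered}
\end{equation}
with the respective matrices $\mathsf R$ and a common polynomial $f\neq0$. Consequently
\begin{equation}\label{comm}
[L,E_S]=0,\qquad [L,B_S]=E_S,\qquad [L,A_{S,\omega}]=\omega A_{S,\omega}.
\end{equation}

\begin{lemma}\label{L5}
Let $A$ be annihilated by a power of $\ad L-\omega$, and let $A\Phi_S\ne0$. Then $\Pi_S(k)$ is rationally conjugate to $\Pi_{S'}(k_\omega)$ for some channel $S'$ of the decomposition. If moreover $(L-\lambda-\omega)A\Phi_S\ne0$, then $S$ is of Heisenberg type.
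\end{lemma}

\begin{proof}
Expand $A\Phi_S$ in the matrices $(\partial_\lambda^j\Phi_{S'})(\lambda+\omega)$. Let $N$ be the highest order present, and choose $S'$ where it occurs. Denote the coefficients for this $S'$ by $\mathsf A_j$, and put $\hat\Pi=\Pi_{S'}(k_\omega)$. The two highest orders in the condition of Lemma~\ref{L4} give
\[
\mathsf A_N\Pi_S=\hat\Pi\mathsf A_N,\qquad
\mathsf A_{N-1}\Pi_S=\hat\Pi\mathsf A_{N-1}+N(\partial_\lambda\hat\Pi)\mathsf A_N .
\]
The kernel and the image of $\mathsf A_N$ are invariant under $\Pi_S$ and $\hat\Pi$, respectively. By minimality $\mathsf A_N$ is invertible. Under the last hypothesis $N\ge1$, and $N\partial_\lambda\hat\Pi=[\mathsf A_{N-1}\mathsf A_N^{-1},\hat\Pi]$. This property passes to the conjugate matrix $\Pi_S$.
\end{proof}

\subsection{General integrals of motion}

A channel $S$ of $L$ and a channel $\tilde S$ of $\tilde L$ will be called \emph{compatible} if both are of Heisenberg type, or if they have a common nonzero period.

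\begin{theorem}\label{T2}
Let $V_x,V_y$ be real-analytic Hermitian matrices of any sizes.
\begin{itemize}
\item[(a)] The system (\ref{H}) is superintegrable if and only if some pair $(S,\tilde S)$ is compatible.
\item[(b)] It is strongly superintegrable if and only if every pair $(S,\tilde S)$ is compatible.
\item[(c)] If it is strongly superintegrable, $V_x$ continues meromorphically along every path in $\C$ avoiding a set of at most $r^2$ points. This set is determined by the formal exponents (\ref{HT}), (\ref{BT}) of the channels. The same holds for $V_y$, with $\tilde r^2$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Sufficiency in (a) and (b).} For a compatible pair define, according to the case,
\[
X_{S\tilde S}=B_S\otimes E_{\tilde S}-E_S\otimes B_{\tilde S}
\qquad\text{or}\qquad
X_{S\tilde S}=A_{S,\omega}\otimes A_{\tilde S,-\omega}.
\]
By (\ref{comm}) these are integrals. Let $X$ be their sum over the compatible pairs. On $\Phi_S\otimes\tilde\Phi_{\tilde S}$, and on its derivatives and shifts in $\lambda,\tilde\lambda$, only the term $X_{S\tilde S}$ acts.

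For a compatible pair and a vector $e\ne0$ over $\C(\lambda,\tilde\lambda)$, the functions $X^j(\Phi_S\otimes\tilde\Phi_{\tilde S})e$ are linearly independent over this field. In the first case the $j$-th one contains $\partial_\lambda^j\Phi_S$ and no higher derivative. In the second it is a nonzero eigenfunction of $L$ with eigenvalue $\lambda+j\omega$. Thus $\mathcal F(\Phi_S\otimes\tilde\Phi_{\tilde S})e\ne0$ for all $\mathcal F$, which proves sufficiency in (a).

If $E\ne0$ commutes with $L$ and $\tilde L$, then $E(\Phi\otimes\tilde\Phi)=(\Phi\otimes\tilde\Phi)\mathsf E$ for a polynomial matrix $\mathsf E\ne0$. Some column of $\mathsf E$ has a nonzero component $e$ in some $S\otimes\tilde S$. If every pair is compatible, it follows that $\mathcal FE\ne0$.

\smallskip
{\it Necessity in (a) and (b).} Let $X=\sum X_{ab}\partial_x^a\partial_y^b$ be an integral. The equation $[L+\tilde L,X]=0$ expresses $\partial_yX_{ab}$ through $\partial_xX_{a-1,b+1}$, the potentials and the coefficients of higher total order. By descending induction on $a+b$ and ascending induction on $a$, each $X_{ab}$ is a finite sum of products of functions of one variable. So $X=\sum A_i\otimes\tilde A_i$, and we may take both families linearly independent. The identity
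\[
\sum[L,A_i]\otimes\tilde A_i=-\sum A_i\otimes[\tilde L,\tilde A_i]
\]
shows that their spans are invariant under $\ad L$ and $\ad\tilde L$. Hence every integral, and in particular every power $X^j$, is a finite sum of terms $A\otimes\tilde A$ whose factors are generalized eigenvectors with opposite eigenvalues $\omega,-\omega$.

Suppose that $(S,\tilde S)$ is not compatible. If such a term does not annihilate $\Phi_S\otimes\tilde\Phi_{\tilde S}$, Lemma~\ref{L5} attaches to $\omega$ a pair of channels $(S',\tilde S')$. Two values of $\omega$ with the same pair differ by a common period of $S$ and $\tilde S$, so they coincide. Thus $\omega$ lies in a finite set that does not depend on $j$.

One of the two channels, say $S$, is not of Heisenberg type. By Lemma~\ref{L5}, the $\omega$-component of $X^j(\Phi_S\otimes\tilde\Phi_{\tilde S})$ is annihilated by $L-\lambda-\omega$. It is also annihilated by $L+\tilde L-\lambda-\tilde\lambda$. So it equals $\Phi(\lambda+\omega)\otimes\tilde\Phi(\tilde\lambda-\omega)$ times a rational matrix. All the $X^j(\Phi_S\otimes\tilde\Phi_{\tilde S})$ therefore lie in one finite-dimensional space over $\C(\lambda,\tilde\lambda)$. A linear relation among them gives $\mathcal F\,(E_S\otimes E_{\tilde S})=0$. If no pair is compatible, the same argument applied to all of $\Phi\otimes\tilde\Phi$ gives $\mathcal F=0$.

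\smallskip
{\it Part (c).} By (b), each channel $S$ has an operator $B_S$, or an operator $A_{S,\omega}$ with $\omega\ne0$. Multiplying $\Phi_S$ by a basis of the image of $\Pi_S$ gives a formal wave $\psi_S=\psi\,v_S(k)$ with $s$ columns. The columns of all the $v_S$ form a basis of $\F^r$. By (\ref{ops}), $\psi_S$ satisfies either (\ref{symbol}), with $B_S$ and an $s\times s$ matrix $c$, or $A_{S,\omega}\psi_S(k)=\psi_S(k_\omega)\ell(k)$ with invertible $\ell$. Also $E_S\psi_{S'}=\delta_{SS'}f\psi_S$.

At any point $x$, the columns of $G\diag(v_S(k),v_S(-k))$ span the image of the polynomial matrix by which $E_S$ acts on Cauchy data. So this $2r\times2s$ matrix factors as $\mathsf U(\lambda)G_S$, with $\mathsf U$ rational and $G_S\in GL_{2s}(\F)$. Using a rational left inverse of $\mathsf U$, we see that $G_S$ satisfies (\ref{D}) or (\ref{La}) with rational $\mathcal A$.

Let $\Sigma$ be the union of the sets given by Lemma~\ref{L1}. It has at most $\sum s^2\le r^2$ points. For $d=\operatorname{dist}(x,\Sigma)>0$, the bases obtained for the various channels together span the first $r$ columns of $G$. Hence $m$ has entries in $\mathcal G_{2d}$, and Lemma~\ref{L2} applies. As in Section~\ref{proof1}, the operators and their action on the $\psi_S$ continue with unchanged $v_S,c,\ell$, so the continuation can be iterated.
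\end{proof}

For $r=\tilde r=1$ each component has a single channel, and the two notions of superintegrability coincide.

\subsection{A superintegrable potential with an arbitrary function}\label{counter}

For $r=2$ they differ, and the hypothesis of (c) cannot be weakened. Let $\alpha$ be any real-valued analytic function with $\alpha'+\alpha^2<x+1$ near $0$, and put
\[
W=\begin{pmatrix}\alpha&\beta\\\beta&\gamma\end{pmatrix},\qquad
\beta=\sqrt{x+1-\alpha'-\alpha^2},\qquad \gamma=-\alpha-\beta'/\beta .
\]
Then $L_0=(\partial+W)(\partial-W)$ is diagonal, with first entry $\partial^2-x-1$. So $[L_0,e]=0$ and $[L_0,e\partial]=e$ for $e=\diag(1,0)$. Define
\begin{gather*}
L=(\partial-W)(\partial+W),\\
E=(\partial-W)\,e\,(\partial+W),\qquad B=(\partial-W)\,e\partial\,(\partial+W).
\end{gather*}
These satisfy $[L,E]=0$ and $[L,B]=E$. With $\tilde L=\partial_y^2-y$, the operator $X=B-E\,\partial_y$ is a third-order integral. A relation $\mathcal F=0$ of degree $N$ would give $E^Nc_N(\mathcal H_x,\mathcal H_y)=0$ after applying $(\ad L)^N$, and the principal symbols forbid this. Hence the system is superintegrable.

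The potential $u=W'-W^2$ is real and symmetric, and
\[
u_{11}=2\alpha'-x-1,\qquad u_{12}=2\beta' .
\]
We may choose $\alpha$ with a circle as natural boundary, so the conclusion of (c) fails. Moreover, where $\beta'\ne0$, the Wronskian of $u_{12}$ and $u_{11}-u_{22}$ contains $\alpha^{(4)}$ with a nonzero coefficient. For a generic $4$-jet of $\alpha$ these two functions are therefore linearly independent, and no constant matrix diagonalizes $u$.

\section{Conclusions}

We have characterized the Heisenberg Hamiltonians of every order and spin, and located the only points where their potentials can have singularities other than poles. We have also shown that a system (\ref{H}) can be superintegrable only through the relations (\ref{comm}), imposed on channels. Spin brings features absent from \cite{GKNN}: nontrivial leading terms of even order, transcendental potentials at first order, fixed branch points, and channels that no constant change of basis reveals. Theorem~\ref{T2} reduces the problem to one-dimensional equations and does not list their solutions. All operators are treated as differential expressions, and we have not discussed their domains or the classical limit.

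For scalar potentials, integrals of orders three to five were studied in \cite{Gravel,MSW1,AW}. The one-dimensional algebras of \cite{MSW2} give sufficient conditions for superintegrability, and \cite{MP} gives compatibility equations for general order. The Painlev\'e test was checked in \cite{ELW} for two families up to order ten. The scalar case of (\ref{string}) is the string equation \cite{Douglas,Schwarz}, and Proposition~\ref{P1} is the standard dressing argument of that theory, carried over to matrices. Scalar ladder operators correspond to the dressing chains of \cite{VS}. Matrix Painlev\'e~I equations appear in \cite{BS,GPZ}.

The closest analytic results are the following. Miwa \cite{Miwa} proved the Painlev\'e property of isomonodromic deformations under a distinct eigenvalue hypothesis, which (\ref{D}) need not satisfy. The idea of deducing meromorphy from Gevrey bounds on formal scattering data is due to Domrin \cite{Domrin}. It was used in \cite{DSS} to prove meromorphy for the scalar Painlev\'e~I hierarchy, so the case $r=1$, $f=1$ of Theorem~\ref{T1} is known. It was extended to matrix soliton equations in \cite{Shumkin}. Here we allow arbitrary degenerate matrix coefficients and difference equations in the energy, and we control the Gevrey type precisely enough to locate the fixed singularities. The weighted norms are those of Borel summation theory \cite{Costin}, and Lemma~\ref{L2} is a complex variant of the Gelfand--Levitan method in the spirit of \cite{Simon}.

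The nonlinear equations of Section~\ref{cases} are of course known, and what we add is their realization by Hermitian superintegrable potentials. The first case is a reduction of the Lax pair of \cite{ZS}. The cases $r\ge3$ belong to the three-wave reductions and the isomonodromy systems of \cite{JKT,Boalch}. The use of a Darboux transformation to hide a constant matrix symmetry, as in Section~\ref{counter}, goes back to \cite{ACIN}.

\begin{thebibliography}{99}\small
\bibitem{GKNN} F.~G\"ung\"or, \c S.~Kuru, J.~Negro, L.M.~Nieto, Nonlinearity {\bf 30} (2017) 1788; arXiv:1411.6216.
\bibitem{Gravel} S.~Gravel, J. Math. Phys. {\bf 45} (2004) 1003.
\bibitem{MSW1} I.~Marquette, M.~Sajedi, P.~Winternitz, J. Phys. A {\bf 50} (2017) 315201.
\bibitem{AW} I.~Abouamal, P.~Winternitz, arXiv:1708.03379.
\bibitem{MSW2} I.~Marquette, M.~Sajedi, P.~Winternitz, arXiv:1810.05793.
\bibitem{ELW} A.M.~Escobar-Ruiz, R.~Linares, P.~Winternitz, arXiv:2004.12173.
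\bibitem{MP} I.~Marquette, A.~Parr, arXiv:2502.06384.
\bibitem{MW} I.~Marquette, P.~Winternitz, arXiv:1903.02421.
\bibitem{WY} P.~Winternitz, \.I.~Yurdu\c sen, J. Math. Phys. {\bf 47} (2006) 103509.
\bibitem{Nik} A.G.~Nikitin, J. Phys. A {\bf 45} (2012) 225205.
\bibitem{JM} M.~Jimbo, T.~Miwa, Physica D {\bf 2} (1981) 407.
\bibitem{vdPS1} M.~van der Put, M.F.~Singer, {\it Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{vdPS2} M.~van der Put, M.F.~Singer, {\it Galois Theory of Difference Equations}, Springer, 1997.
\bibitem{St} S.~Steinberg, Arch. Rational Mech. Anal. {\bf 31} (1968) 372.
\bibitem{Douglas} M.R.~Douglas, Phys. Lett. B {\bf 238} (1990) 176.
\bibitem{Schwarz} A.~Schwarz, arXiv:hep-th/9109015.
\bibitem{VS} A.P.~Veselov, A.B.~Shabat, Funct. Anal. Appl. {\bf 27} (1993) 81.
\bibitem{BS} S.P.~Balandin, V.V.~Sokolov, Phys. Lett. A {\bf 246} (1998) 267.
\bibitem{GPZ} P.R.~Gordoa, A.~Pickering, Z.N.~Zhu, J. Differential Equations {\bf 261} (2016) 1128.
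\bibitem{Miwa} T.~Miwa, Publ. RIMS {\bf 17} (1981) 703.
\bibitem{Domrin} A.V.~Domrin, Izv. Math. {\bf 74} (2010) 461.
\bibitem{DSS} A.V.~Domrin, M.A.~Shumkin, B.I.~Suleimanov, arXiv:2110.09858.
\bibitem{Shumkin} M.A.~Shumkin, {\it On solutions of matrix soliton equations}, Theoret. Math. Phys. {\bf 215} (2023).
\bibitem{Costin} O.~Costin, {\it Asymptotics and Borel Summability}, CRC Press, 2009.
\bibitem{Simon} B.~Simon, Ann. of Math. {\bf 150} (1999) 1029.
\bibitem{ZS} V.E.~Zakharov, A.B.~Shabat, Sov. Phys. JETP {\bf 34} (1972) 62.
\bibitem{JKT} N.~Joshi, A.V.~Kitaev, P.A.~Treharne, J. Math. Phys. {\bf 48} (2007) 103512.
\bibitem{Boalch} P.~Boalch, Publ. Math. IH\'ES {\bf 116} (2012) 1.
\bibitem{ACIN} A.A.~Andrianov, F.~Cannata, M.V.~Ioffe, D.N.~Nishnianidze, arXiv:quant-ph/9707004.
\end{thebibliography}

\end{document}
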